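\documentclass[peerreview,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}{\bf Proposition}
\newtheorem{cor}{\bf Corollary}
\newtheorem{lem}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{rem}{\bf Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\La}{\overline{\mathsf{L}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\allowdisplaybreaks
\title{Exact Key Length of Information Locking via Resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the key length needed to lock a classical message in a quantum state. For leakage $\eps$ in total variation distance, the known schemes use $2\log(1/\eps)+O(1)$ key bits, while the known converse gives only $\log(1/\eps)$ bits. We show that the least leakage achievable with $t$ keys tends to exactly $1/\sqrt t$ as the number $M$ of messages grows. The optimal key length is therefore $2\log(1/\eps)+o(1)$ bits whenever $\eps\to0$ and $\eps^2M\to\infty$. The converse is non-asymptotic and holds for mixed ciphertexts of any finite dimension. It follows from a recursion for the resolvent of a random sum of measurement operators. We also find the exact optimal leakage under every bounded $f$-divergence, and the exact optimal error of metric uncertainty relations with many outcomes. Finally, the coefficient $2$ remains necessary if the leakage is averaged over the outcomes and decoding errors are allowed.
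\end{abstract}

\section{Introduction}
Information locking \cite{DHLST} hides a uniformly distributed message in a quantum state by means of a key that is much shorter than the message. The key allows perfect decoding. Without it, every measurement outcome should leave the posterior distribution of the message within distance $\eps$ of uniform. Two kinds of argument have been used to bound the key length.
\begin{enumerate}
\item The upper bounds come from encoding in random bases \cite{HLSW,DFHL}. Fawzi, Hayden and Sen \cite{FHS} introduced metric uncertainty relations and deduced that $2\log(1/\eps)+O(\log\log(1/\eps))$ bits suffice under the total variation (TV) distance, whatever the message length. Adamczak \cite{Adamczak} reduced this to $2\log(1/\eps)+O(1)$ bits.
\item The lower bounds come from guessing the key. For $M$ messages this gives $\log(1/(\eps+1/M))$ bits \cite{FHS}.
\end{enumerate}

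If the leakage is measured by the Hellinger distance, the key length of \cite{Adamczak} is optimal up to an additive constant. This does not settle the TV problem, because the TV distance can be as small as the square of the Hellinger distance. Under the TV distance the two bounds differ by a factor of two, as noted in \cite{FHS}, and to our knowledge this gap has remained open. We close it and also determine the additive constant.

The attack behind our converse does not try to identify the message. It moves posterior mass onto a set containing almost half of the messages. We show that this can be done against any scheme essentially as well as against Haar random bases. The statement thus resembles the Alon--Boppana bound for regular graphs \cite{Nilli}. For rank-one measurement operators, related universal bounds are the erasure Welch bound on low moments \cite{HZG} and the bounds given by interlacing families \cite{MSS,DF}. In locking the ranks are unrestricted, and we work with resolvents instead. Updating a resolvent one summand at a time is a classical idea \cite{MP}, which also underlies the barrier method \cite{BSS}. On the achievability side, we replace the usual net argument by strong asymptotic freeness \cite{CM}, in the spirit of the analysis of random subspaces in \cite{BCN}.

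Section \ref{sec:not} states the problem and Section \ref{sec:main} presents the results. The converses are proved in Section \ref{sec:conv} and the achievability in Section \ref{sec:ach}.

\section{Notations and Definitions}\label{sec:not}
Logarithms are binary, $[M]=\{1,\dots,M\}$, and $u$ is the uniform distribution on the set at hand. Quantum systems are finite dimensional, $\preceq$ is the positive semidefinite order, and $\tau=\frac1D\tr$ is the normalized trace in dimension $D$. A POVM is a finite family of positive semidefinite operators with sum $I$.

\begin{definition}
For distributions $P,Q$ on a finite set, the TV distance and the fidelity are
\[
\Delta(Q,P)=\frac12\sum_\omega|Q(\omega)-P(\omega)|,\qquad F(Q,P)=\Big(\sum_\omega\sqrt{Q(\omega)P(\omega)}\Big)^2 .
\]
\end{definition}
We use the standard facts that $F$ is concave in $Q$ and that $\Delta\le\sqrt{1-F}$.

\begin{definition}
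A continuous convex function $f:[0,\infty)\to\mathbb R$ with $f(1)=0$ is \emph{admissible} if $f(y)=O(y)$ as $y\to\infty$. For strictly positive $P$, let $D_f(Q\|P)=\sum_\omega P(\omega)f(Q(\omega)/P(\omega))$. For $0<\alpha<1$, let
\[
\Phi_f(\alpha)=\sup\{D_f(Q\|P):F(Q,P)\ge1-\alpha\},
\]
where $P,Q$ range over strictly positive distributions on finite sets.
\end{definition}
For admissible $f$, the divergence $D_f$ is bounded. Mixing two pairs $(P,Q)$ on disjoint sets shows that the attainable points $(\sqrt F,D_f)$ form a convex set. So $\Phi_f$ is a bounded concave function of $\sqrt{1-\alpha}$, and it is continuous on $(0,1)$.

\subsection{Problem Statement}
An \emph{$(M,t)$-scheme} is a family of density operators $\rho_{x,k}$, $x\in[M]$, $k\in[t]$, such that for each $k$ the supports of $\rho_{1,k},\dots,\rho_{M,k}$ are mutually orthogonal. The message $x$ and the key $k$ are uniform and independent. Put
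\[
\rho_x=\frac1t\sum_k\rho_{x,k},\qquad \rho=\frac1M\sum_x\rho_x .
\]
A measurement outcome with operator $N\succeq0$ and $\tr(N\rho)>0$ induces the posterior
\[
q_N(x)=\frac{\tr(N\rho_x)}{M\tr(N\rho)} .
\]
The \emph{leakage} and the \emph{average leakage} of the scheme are
\[
\Lk=\sup_N\Delta(q_N,u),\qquad \La=\sup_{\text{POVM }\{N_i\}}\sum_i\tr(N_i\rho)\,\Delta(q_{N_i},u).
\]
As in \cite{FHS}, the scheme is \emph{$\eps$-locking} if $\Lk\le\eps$. The weaker criterion $\La$ is, up to normalization, that of \cite{DFHL}. Let $\eps^*(M,t)$ be the infimum of $\Lk$ over all $(M,t)$-schemes, and let $t^*(M,\eps)$ be the least $t$ for which an $\eps$-locking $(M,t)$-scheme exists.

\section{Exact Locking Trade-off}\label{sec:main}
\subsection{Exact leakage under TV distance}
\begin{thm}\label{thm:tv}
For all $M,t\ge2$,
\begin{equation}
\frac1{\sqrt t}\left(1-4\Big(\frac tM\Big)^{2/3}\right)\le\eps^*(M,t)\le\frac1{\sqrt t}.\label{eq:main}
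\end{equation}
The lower bound also holds for $t=1$. For every $\eta>0$, leakage at most $t^{-1/2}+\eta$ is achieved with a ciphertext of $\log M+O_{t,\eta}(1)$ qubits.
\end{thm}

\begin{cor}\label{cor:key}
For $M\ge2$ and $0<\eps<1$,
\begin{equation}
\frac{1-13(\eps^2M)^{-2/3}}{\eps^2}\le t^*(M,\eps)\le\frac1{\eps^2}+1.\label{eq:key}
\end{equation}
In particular, $\log t^*(M,\eps)=2\log(1/\eps)+o(1)$ as $\eps\to0$ and $\eps^2M\to\infty$. If $\eps$ is fixed and $\eps^{-2}$ is not an integer, then $t^*(M,\eps)=\lceil\eps^{-2}\rceil$ for all large $M$.
\end{cor}
\begin{IEEEproof}
By \eqref{eq:main}, every integer $t>\eps^{-2}$ admits an $\eps$-locking scheme. This gives the upper bound, and hence $t^*\le2\eps^{-2}$. The lower bound in \eqref{eq:main} now gives $\eps\sqrt{t^*}\ge1-4(2/(\eps^2M))^{2/3}$. Use $y^2\ge2y-1$ and $8\cdot2^{2/3}<13$.
\end{IEEEproof}

\begin{rem}
The one-time pad gives $t^*\le M$, and $t^*$ is non-increasing in $\eps$. Together with \eqref{eq:key}, this shows that $t^*(M,\eps)=\Theta(\min\{M,\eps^{-2}\})$ in the whole range of the parameters.
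\end{rem}

\subsection{Exact leakage under $f$-divergences}
The value $1/\sqrt t$ is the largest TV distance compatible with fidelity $1-1/t$. The same description holds for every admissible divergence.

\begin{thm}\label{thm:f}
For $t\ge2$ and admissible $f$,
\[
\lim_{M\to\infty}\ \inf_{(M,t)\text{-schemes}}\ \sup_ND_f(q_N\|u)=\Phi_f(1/t).
\]
A single sequence of schemes attains this limit for all admissible $f$.
\end{thm}
For example, the optimal value of the squared Hellinger distance $1-\sqrt F$ tends to $1-\sqrt{1-1/t}$.

\subsection{Exact error of metric uncertainty relations}
Let $U_1,\dots,U_t$ be unitaries on $\CC^M\otimes\CC^d$ and let $\Pi_x=|x\rangle\langle x|\otimes I$. For a unit vector $\psi$, put $p_{k,\psi}(x)=\|\Pi_xU_k\psi\|^2$. The unitaries satisfy an \emph{$\eps$-metric uncertainty relation} \cite{FHS} if
\[
\frac1t\sum_k\Delta(p_{k,\psi},u)\le\eps\qquad\text{for every unit vector }\psi .
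\]
\begin{thm}\label{thm:ur}
Let $M,t\ge2$. For every $d$, an $\eps$-metric uncertainty relation requires
\[
\eps\ge\frac1{\sqrt t}\max\Big\{\frac13,\ 1-4M^{-2/3}\Big\}.
\]
If $\eps>1/\sqrt t$, such a relation exists for all $M$ and all $d\ge d_0(t,\eps)$.
\end{thm}

\subsection{Average leakage and decoding errors}
In the first part of the next theorem, we drop the orthogonality requirement.
\begin{thm}\label{thm:avg}
\begin{enumerate}
\item Let $\rho_{x,k}$ be arbitrary density operators. For each $k$ let $\{\Lambda_{x,k}\}_x$ be a decoding POVM, and let $P_{\rm c}=\frac1{Mt}\sum_{x,k}\tr(\rho_{x,k}\Lambda_{x,k})$. Then
\[
\La\ge\frac{P_{\rm c}}{2\sqrt{3t}}-\frac1{2\sqrt M}.
\]
\item Fix $t$. Uniformly over the $(M,t)$-schemes for which $\rho$ is maximally mixed,
\[
\La\ge t^{-1/2}-t^{-3/4}-o(1)\qquad(M\to\infty).
\]
\end{enumerate}
\end{thm}
\begin{rem}
Since $\La\le\Lk$, the first part and Theorem \ref{thm:tv} determine the key length under the average criterion as $2\log(1/\eps)+O(1)$, provided that $M\ge\eps^{-2}$ and $P_{\rm c}$ is bounded away from zero. The second part recovers the leading constant $1$ for large $t$, in a class that contains all encodings in $t$ orthonormal bases. We do not determine the exact optimum of $\La$ for a fixed $t$.
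\end{rem}

\section{Exact Analysis for the Converse}\label{sec:conv}
We first turn a scheme into a POVM of small total rank. Next we record how a resolvent changes when one element of this POVM is added. We then average this identity over random subsets for the TV distance, over independent weights for the $f$-divergences, and over random signs for the average leakage.

\subsection{Reduction to a rank constraint}
We say that a POVM $\{A_x\}_{x\in[M]}$ on $\CC^D$ has \emph{redundancy at most $t$} if $\sum_x\rank A_x\le tD$. We write $q_\psi(x)=\langle\psi,A_x\psi\rangle$ for a unit vector $\psi$, and $A_S=\sum_{x\in S}A_x$.

\begin{lem}\label{le:red}
Given an $(M,t)$-scheme, restrict all operators to the support of $\rho$ and set $A_x=\frac1M\rho^{-1/2}\rho_x\rho^{-1/2}$. Then $\{A_x\}$ is a POVM of redundancy at most $t$, and every $q_\psi$ is a posterior of the scheme.
\end{lem}
\begin{IEEEproof}
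Clearly $\sum_xA_x=I$. Let $D=\rank\rho$. Orthogonality gives $\sum_x\rank\rho_{x,k}\le D$ for each $k$, and $\rank A_x\le\sum_k\rank\rho_{x,k}$. Finally, $q_\psi=q_N$ when $N$ is the projection onto the line spanned by $\rho^{-1/2}\psi$.
\end{IEEEproof}

\subsection{Adding one operator to a resolvent}
Let $K\succ0$ and $A\succeq0$. Regard $T=A^{1/2}K^{-1}A^{1/2}$ as an operator on the range of $A$, where it is positive definite. Functions of $T$ are computed on this range and extended by zero. If $c$ is real and $K-cA\succ0$, then $I-cT\succ0$, and the Woodbury identity gives
\begin{align}
(K-cA)^{-1}&=K^{-1}+cK^{-1}A^{1/2}(I-cT)^{-1}A^{1/2}K^{-1},\label{eq:w1}\\
(K-cA)^{-1}A^{1/2}&=K^{-1}A^{1/2}(I-cT)^{-1},\label{eq:w2}\\
A^{1/2}(K-cA)^{-1}A^{1/2}&=T(I-cT)^{-1}.\label{eq:w3}
\end{align}

\subsection{Resolvent analysis for TV distance}
\begin{prop}\label{pr:tv}
Let $\{A_x\}_{x\in[M]}$ be a POVM of redundancy at most $t$, where $t\ge1$, and let $\eps=\max_\psi\Delta(q_\psi,u)$. For every integer $m\ge2$,
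\begin{equation}
\frac1t\le\Big(\eps+\frac mM\Big)^2+\frac{\pi^2}{4m^2}.\label{eq:m}
\end{equation}
Consequently, $\eps\ge t^{-1/2}\big(1-4(t/M)^{2/3}\big)$.
\end{prop}
\begin{IEEEproof}
Put $\delta=\eps+m/M$. We may assume $\delta<1$, since otherwise \eqref{eq:m} is trivial. Let
\[
z=\frac{1+\delta}2,\qquad \bar z=\frac{1-\delta}2,\qquad p_j=\frac{\lceil\bar zM\rceil+j-1}M\quad(1\le j\le m).
\]
Then $0<\bar z\le p_j$ and $p_j+\eps<z<1$. The definition of $\eps$ gives $A_S\preceq(|S|/M+\eps)I$ for every $S$. Hence $G_S=(zI-A_S)^{-1}$ exists and is positive definite whenever $|S|=p_jM$.

Let $S$ be a uniformly random set of size $p_jM$. Given $S$, let $x'$ be uniform in $S$ and $x$ uniform outside $S$. Define the nonnegative numbers
\[
a_j=M\,\E\,\tau(A_{x'}G_S),\qquad b_j=M\,\E\,\tau(A_xG_S).
\]
We derive two inequalities between them. First, $zI-A_S=zA_{S^c}-\bar zA_S$. Multiplying by $G_S$ and taking the expected trace, we get
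\begin{equation}
1=z(1-p_j)b_j-\bar zp_ja_j\le z^2b_j-\bar z^2a_j.\label{eq:ab1}
\end{equation}

Second, let $j<m$ and apply \eqref{eq:w3} with $K=zI-A_S$, $A=A_x$ and $c=1$. The operator $T$ has $\rank A_x$ eigenvalues $\lambda\in(0,1)$, and
\[
\tr(A_xG_S)=\sum_\lambda\lambda,\qquad\tr(A_xG_{S\cup\{x\}})=\sum_\lambda\frac\lambda{1-\lambda}.
\]
For all real $\alpha,\beta$ we have
\[
\alpha^2\lambda\le\beta^2\frac\lambda{1-\lambda}+(\alpha-\beta)^2,
\]
because the right side is minimized at $\beta=\alpha(1-\lambda)$, where equality holds. We sum this over the eigenvalues and average. The set $S\cup\{x\}$ is uniform of size $p_{j+1}M$, and $x$ is a uniform element of it. Also $x$ is marginally uniform on $[M]$, so $M\,\E[\rank A_x]\le tD$. Therefore
\begin{equation}
\alpha^2b_j\le\beta^2a_{j+1}+t(\alpha-\beta)^2.\label{eq:ab2}
\end{equation}

Now let $v_j=\sin(\pi j/m)$ for $0\le j\le m$, and $V=\sum_jv_j^2>0$. Then
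\begin{align}
V&\le\sum_{j=1}^{m-1}\big(z^2v_j^2b_j-\bar z^2v_j^2a_j\big)\label{eq:s1}\\
&\le\sum_{j=1}^{m-1}\big(\bar z^2v_{j+1}^2a_{j+1}-\bar z^2v_j^2a_j\big)+t\sum_{j=1}^{m-1}(zv_j-\bar zv_{j+1})^2\label{eq:s2}\\
&\le t\sum_{j=0}^{m-1}(zv_j-\bar zv_{j+1})^2\label{eq:s3}\\
&=t\Big(\delta^2+2z\bar z\big(1-\cos\tfrac\pi m\big)\Big)V,\label{eq:s4}
\end{align}
where
\begin{itemize}
\item \eqref{eq:s1} follows from \eqref{eq:ab1},
\item \eqref{eq:s2} is \eqref{eq:ab2} with $\alpha=zv_j$ and $\beta=\bar zv_{j+1}$,
\item \eqref{eq:s3} holds because $v_m=0$, so the first sum telescopes to $-\bar z^2v_1^2a_1\le0$,
\item \eqref{eq:s4} uses $\sum_jv_jv_{j+1}=V\cos(\pi/m)$ and $z-\bar z=\delta$.
\end{itemize}
Since $z\bar z\le1/4$ and $1-\cos y\le y^2/2$, this proves \eqref{eq:m}.

For the last claim we may assume $\gamma:=(t/M)^{1/3}\le1$. Take $m=\lceil2\sqrt t/\gamma\rceil$, so that $2\le m\le3\sqrt t/\gamma$. Using $\sqrt{1-y}\ge1-y$ on $[0,1]$, we obtain from \eqref{eq:m}
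\[
\eps\sqrt t\ge1-\frac{\pi^2t}{4m^2}-\frac{m\sqrt t}M\ge1-\frac{\pi^2}{16}\gamma^2-3\gamma^2\ge1-4\gamma^2 .
\]
\end{IEEEproof}

Lemma \ref{le:red} and Proposition \ref{pr:tv} give the converse of Theorem \ref{thm:tv}.

For Theorem \ref{thm:ur}, consider the POVM $\{\frac1tU_k^*\Pi_xU_k\}_{x,k}$. It has $Mt$ outcomes and redundancy $t$, and it satisfies $\Delta(q_\psi,u)=\frac1t\sum_k\Delta(p_{k,\psi},u)$. So Proposition \ref{pr:tv} gives $\eps\sqrt t\ge1-4M^{-2/3}$. To get the bound $1/3$, fix a set $S$ of size $\lfloor M/2\rfloor$ and let
\[
Z_k=U_k^*\Big(\sum_{x\in S}\Pi_x-\frac{|S|}MI\Big)U_k .
\]
Then $Z_k^2\succeq I/9$, so $\E(\sum_ks_kZ_k)^2\succeq tI/9$ for independent uniform signs $s_k$. Hence $\|\sum_ks_kZ_k\|\ge\sqrt t/3$ for some choice of signs. This norm is at most $t\eps$, because $|\langle\psi,Z_k\psi\rangle|\le\Delta(p_{k,\psi},u)$. The converse of Theorem \ref{thm:ur} follows.

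\subsection{Resolvent analysis for $f$-divergences}
Take the POVM of Lemma \ref{le:red} and let $\eps=\max_\psi D_f(q_\psi\|u)$. Fix $\eta>0$ and strictly positive distributions $P,Q$ with $F(Q,P)\ge1-1/t$. Below, the error terms refer to $M\to\infty$ and are uniform over the schemes.

Let $r=Q/P$, let $\xi(\omega)$ be a subgradient of $f$ at $r(\omega)$, and put $\varphi=\xi r-f(r)$. Then
\begin{equation}
f(y)\ge\xi(\omega)y-\varphi(\omega)\quad(y\ge0),\qquad \E_Q\xi-\E_P\varphi=D_f(Q\|P).\label{eq:tan}
\end{equation}
Draw $\omega_1,\dots,\omega_M$ independently from $P$, and write $\xi_x=\xi(\omega_x)$ and $\varphi_x=\varphi(\omega_x)$. Averaging the inequality in \eqref{eq:tan} over $x$, with $y=Mq_\psi(x)$, shows that for every realization
\[
K:=\Big(\eps+\eta+\frac1M\sum_x\varphi_x\Big)I-\sum_x\xi_xA_x\succeq\eta I.
\]
Let $G=K^{-1}$, $g=\E\,\tau(G)$ and $z=\eps+\eta+\E_P\varphi$. Both $z$ and $\|K\|$ are bounded, so $g$ is bounded away from zero. From $\tau(KG)=1$, $\|G\|\le1/\eta$ and the law of large numbers,
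\begin{equation}
zg=1+\sum_x\E[\xi_x\tau(A_xG)]+o(1).\label{eq:sd}
\end{equation}

The operator $K_x=K+\xi_xA_x-(\varphi_x/M)I$ does not depend on $\omega_x$. For large $M$, we have $K_x-\xi(\omega)A_x\succeq\frac\eta2I$ for every $\omega$, and
\[
\|G-(K_x-\xi_xA_x)^{-1}\|=O(1/M).
\]
Since $\sum_x\tau(A_x)=1$, replacing $G$ by this resolvent in the $x$-th term changes the sum in \eqref{eq:sd} by $o(1)$. The same holds for $g=\sum_x\E\,\tau(A_xG)$.

Let $\xi_*=\max_\omega\xi(\omega)$ and $T_x=A_x^{1/2}(K_x-\xi_*A_x)^{-1}A_x^{1/2}$. On the range of $A_x$, put $W_x=\xi_*I+T_x^{-1}$. This operator is independent of $\omega_x$, its eigenvalues exceed $\xi_*$, and \eqref{eq:w3} gives
\[
A_x^{1/2}(K_x-\xi_xA_x)^{-1}A_x^{1/2}=(W_x-\xi_xI)^{-1}.
\]
Let $\nu$ be $1/D$ times the expected counting measure of the eigenvalues of all the $W_x$. By the rank constraint, its total mass is at most $t$. With $h(w)=\E_P[(w-\xi)^{-1}]$, we have
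\[
g=\int h\,d\nu+o(1),\qquad\sum_x\E[\xi_x\tau(A_xG)]=\int(wh(w)-1)\,d\nu(w)+o(1).
\]
Moreover, for $w>\xi_*$ the Cauchy--Schwarz inequality gives
\begin{equation}
1-\frac1t\le F(Q,P)\le\E_P[(w-\xi)^{-1}]\;\E_Q[w-\xi]=h(w)(w-\E_Q\xi).\label{eq:cs}
\end{equation}
Therefore
\begin{align}
zg&\ge\int\Big(wh(w)-1+\frac1t\Big)d\nu(w)-o(1)\label{eq:f1}\\
&\ge g\,\E_Q\xi-o(1),\label{eq:f2}
\end{align}
where \eqref{eq:f1} follows from \eqref{eq:sd} and the bound on the mass of $\nu$, and \eqref{eq:f2} follows from \eqref{eq:cs}. Dividing by $g$ and using \eqref{eq:tan}, we get $\eps+\eta\ge D_f(Q\|P)-o(1)$. As $\eta$, $P$ and $Q$ were arbitrary, this proves the converse of Theorem \ref{thm:f}.

\subsection{Analysis for the average leakage}
In this subsection $s_1,\dots,s_M$ are independent uniform signs, $\bar s=\frac1M\sum_xs_x$, and $\sigma_x=\rho_x/M$. By the definition of $\La$, every POVM $\{N_i\}$ satisfies
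\begin{equation}
\sum_{i,x}\big|\tr N_i(\sigma_x-\rho/M)\big|\le2\La.\label{eq:avg}
\end{equation}

\subsubsection{Arbitrary states}
We need the following form of the noncommutative Khintchine inequality \cite{LP}, with the constant of Haagerup and Musat \cite{HM}. Their proof is recalled in Appendix \ref{apx:kh}.
\begin{lem}\label{le:kh}
If $\sigma_x,B_x$ are Hermitian and $\sum_xB_x^2\preceq I$, then $\sum_x\tr(\sigma_xB_x)\le\sqrt3\,\E\|\sum_xs_x\sigma_x\|_1$.
\end{lem}

The function $\chi(y)=2y/(1+y)$ is operator monotone on $[0,\infty)$. It satisfies $\chi(y)^2\le y$ there, and $\chi(y)\ge y$ on $[0,1]$. Set $B_x=t^{-1/2}\chi(\sum_k\Lambda_{x,k})$. Then
\[
\sum_xB_x^2\preceq\frac1t\sum_{x,k}\Lambda_{x,k}=I,\qquad B_x\succeq t^{-1/2}\Lambda_{x,k}\quad\text{for every }k.
\]
Hence $\sum_x\tr(\sigma_xB_x)\ge P_{\rm c}/\sqrt t$. By Lemma \ref{le:kh} and $\E|\bar s|\le M^{-1/2}$,
\[
\E\Big\|\sum_xs_x(\sigma_x-\rho/M)\Big\|_1\ge\frac{P_{\rm c}}{\sqrt{3t}}-\frac1{\sqrt M}.
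\]
For each $s$, apply \eqref{eq:avg} to the measurement of the sign of the operator inside the norm. This bounds the norm by $2\La$ and proves the first part of Theorem \ref{thm:avg}.

\subsubsection{Maximally mixed $\rho$}
Now $A_x=D\sigma_x$. Let $X_s=\sum_xs_xA_x-\bar sI$. If $N_s\succeq0$ and $\E N_s=I$, then \eqref{eq:avg} gives $\E\,\tau(N_sX_s)\le2\La$. By the semidefinite duality for state discrimination \cite{YKL}, the maximum of the left side equals $\min\{\tau(Y):Y\succeq X_s\text{ for all }s\}$. Fix a minimizer $Y$, put $\eta=t^{-3/4}$, and define
\[
K_s=Y+\eta I-X_s\succeq\eta I,\qquad G_s=K_s^{-1},\qquad C=(\E G_s)^{-1/2},\qquad N_s=CG_sC .
\]
Operator convexity of the inverse gives $C^2\preceq\E K_s=Y+\eta I$, so $\tau(C^2)\le3$. In an eigenbasis of $K_s$, with eigenvalues $\kappa_i$, we have $\tr(N_sK_s)=\sum_{i,j}|C_{ij}|^2\kappa_i/\kappa_j\ge\tr C^2$. Also $|\E[\bar s\,\tau(N_s)]|\le3/(\eta\sqrt M)$. Since $\E N_s=I$, it follows that
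\begin{equation}
2\La+\eta\ge\E\,\tau\big(N_s(K_s+X_s)\big)\ge\tau(C^2)+\sum_x\E[s_x\tau(A_xCG_sC)]-o(1).\label{eq:flat}
\end{equation}

Let $K_x$ be the average of $K_s$ over the sign $s_x$. For large $M$ we have $K_x\pm A_x\succeq\frac\eta2I$ and $\|G_s-(K_x-s_xA_x)^{-1}\|=O(1/M)$. On the range of $A_x$, define
\[
T_x=A_x^{1/2}K_x^{-1}A_x^{1/2},\qquad\Theta_x=(I-T_x^2)^{-1},\qquad V_x=A_x^{1/2}CK_x^{-1}A_x^{1/2}.
\]
Averaging \eqref{eq:w1}--\eqref{eq:w3} over $c=s_x$ gives
\begin{align}
\sum_x\E[s_x\tau(A_xCG_sC)]&=\sum_x\E\,\tau(V_x\Theta_xV_x^*)+o(1),\label{eq:g1}\\
\tau(C^{-1})=\sum_x\E\,\tau(A_xCG_s)&=\sum_x\E\,\tau(V_x\Theta_x)+o(1),\label{eq:g2}\\
\frac1\eta\ge\sum_x\E\,\tau(A_xG_s)&=\sum_x\E\,\tau(T_x\Theta_x)+o(1).\label{eq:g3}
\end{align}
The errors are $O(1/M)$, because $\sum_x\tau(A_x)=1$ and $\sum_x\tau(CA_xC)\le3$.

Since $0\prec T_x\prec I$, we have $\Theta_x\preceq I+T_x\Theta_x$ on the range of $A_x$. So the rank constraint and \eqref{eq:g3} give $\sum_x\E\,\tau(\Theta_x)\le t+1/\eta+o(1)$. Applying the Cauchy--Schwarz inequality to \eqref{eq:g2}, and noting that $\tau(C^{-1})\le\eta^{-1/2}$, we see that \eqref{eq:g1} is at least $\tau(C^{-1})^2/(t+1/\eta)-o(1)$. Finally, $\tau(C^2)\ge\tau(C^{-1})^{-2}$ by Jensen's inequality. Thus \eqref{eq:flat} and the AM--GM inequality yield
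\[
2\La+\eta\ge\frac2{\sqrt{t+1/\eta}}-o(1)\ge2t^{-1/2}-t^{-3/4}-o(1).
\]
This completes the proof of Theorem \ref{thm:avg}.

\section{Exact Analysis for the Achievability}\label{sec:ach}
All the achievability claims follow from one uncertainty relation for the fidelity. Relations of this type, with unspecified constants, were proved in \cite{Adamczak}.
\begin{prop}\label{pr:ach}
For $t\ge2$ and $\eta>0$ there is $d_0$ with the following property. For all $M$ and all $d\ge d_0$, there are unitaries $U_1,\dots,U_t$ on $\CC^M\otimes\CC^d$ such that every unit vector $\psi$ satisfies
\begin{equation}
\frac1t\sum_kF(p_{k,\psi},u)\ge1-\frac1t-\eta.\label{eq:fid}
\end{equation}
\end{prop}

Indeed, $\Delta\le\sqrt{1-F}$ and Jensen's inequality give $\frac1t\sum_k\Delta(p_{k,\psi},u)\le\sqrt{1/t+\eta}$, which completes Theorem \ref{thm:ur}. For locking we use the encoding of \cite{FHS},
\[
\rho_{x,k}=\frac1dU_k^*\Pi_xU_k .
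\]
Here $\rho$ is maximally mixed, so each posterior $q_N$ is a mixture of distributions of the form $\frac1t\sum_kp_{k,\psi}$. By concavity, $F(q_N,u)\ge1-1/t-\eta$. Hence $\Lk\le\sqrt{1/t+\eta}$ and $D_f(q_N\|u)\le\Phi_f(1/t+\eta)$. (If $q_N$ has zeros, mix it with $u$ and pass to the limit.) Letting $\eta\to0$ completes Theorems \ref{thm:tv} and \ref{thm:f}. It remains to prove Proposition \ref{pr:ach}.

\subsection{Sums of free positive operators}
The next inequality is a one-sided form of the known formula for the spectral edge of a free sum \cite{Lehner}. We include the short proof.
\begin{lem}\label{le:free}
Let $w_1,\dots,w_t$ be freely independent, positive and invertible elements of a $C^*$-algebra with a faithful tracial state $\tau$. If $\tau(w_k^{-1})\le1$ for all $k$, then $\sum_kw_k\succeq t-1$.
\end{lem}
\begin{IEEEproof}
Let $(H_k,\Omega_k)$ be the GNS space of the algebra generated by $w_k$, and let $H_k^\circ=\Omega_k^\perp$. The algebra generated by all the $w_k$ acts faithfully on the free product space \cite{VDN}
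\[
H=\CC\Omega\oplus\bigoplus_{n\ge1}\ \bigoplus_{k_1\ne k_2\ne\dots\ne k_n}H_{k_1}^\circ\otimes\dots\otimes H_{k_n}^\circ .
\]
Let $R_k$ be the projection onto the summands with $k_1=k$. These projections are mutually orthogonal. Under the canonical identification $H\cong H_k\otimes(I-R_k)H$, the element $w_k$ acts as $w_k\otimes I$, and $I-R_k$ becomes $|\Omega_k\rangle\langle\Omega_k|\otimes I$. For $v\in H_k$, the Cauchy--Schwarz inequality gives $|\langle\Omega_k,v\rangle|^2\le\tau(w_k^{-1})\langle v,w_kv\rangle$. Hence $w_k\succeq I-R_k$. Sum over $k$.
\end{IEEEproof}

In Appendix \ref{apx:haar} we transfer this bound to finite dimensions, as follows.
\begin{lem}\label{le:haar}
For $t\ge2$ and $0<\gamma<1$ there is $D_0$ with the following property. Let $D\ge D_0$, and let $W_1,\dots,W_t$ be $D\times D$ matrices with $\gamma^2I\preceq W_k\preceq\gamma^{-2}I$ and $\tau(W_k^{-1})\le1$. Then independent Haar unitaries $U_k$ satisfy
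\[
\E\,\lambda_{\min}\Big(\sum_kU_k^*W_kU_k\Big)\ge t-1-\gamma .
\]
\end{lem}

\subsection{Linearizing the fidelity}
Let $\gamma<1$ be the reciprocal of an integer, and let $\Gamma=\{\gamma,2\gamma,\dots,1/\gamma\}$. For $y\in\Gamma^M$ with average $\bar y$, define $w\in\mathbb R^M$ by $w_x=\bar y/y_x$. Let $\mathcal W$ be the set of these vectors. Then $|\mathcal W|\le\gamma^{-2M}$, and each $w\in\mathcal W$ satisfies
\begin{equation}
\gamma^2\le w_x\le\gamma^{-2},\qquad\frac1M\sum_xw_x^{-1}=1.\label{eq:W}
\end{equation}
\begin{lem}\label{le:lin}
For every distribution $p$ on $[M]$ there is $w\in\mathcal W$ with $\sum_xw_xp(x)\le F(p,u)+3\gamma$.
\end{lem}
\begin{IEEEproof}
Let $r_x=\sqrt{Mp(x)}$. The average of $r_x$ is $\sqrt F$, where $F=F(p,u)$, and the average of $r_x^2$ is $1$. Let $y_x$ be the least element of $\Gamma$ that is at least $r_x$, or $1/\gamma$ if there is none. Then $y_x\le r_x+\gamma$ and $r_x^2/y_x\le r_x+\gamma r_x^2$. Therefore
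\[
\sum_xw_xp(x)=\bar y\cdot\frac1M\sum_x\frac{r_x^2}{y_x}\le(\sqrt F+\gamma)^2\le F+3\gamma .
\]
\end{IEEEproof}

\subsection{Random bases}
\begin{IEEEproof}[Proof of Proposition \ref{pr:ach}]
Choose $\gamma\le\eta/4$ as above. Let $D=Md$ with $d\ge D_0$, and let the $U_k$ be independent Haar unitaries. For $w^{(1)},\dots,w^{(t)}\in\mathcal W$, put $W_k=\sum_xw_x^{(k)}\Pi_x$ and
\[
\lambda=\lambda_{\min}\Big(\sum_kU_k^*W_kU_k\Big).
\]
By \eqref{eq:W} and Lemma \ref{le:haar}, $\E\lambda\ge t-1-\gamma$.

We use the following concentration inequality \cite{MM}. If a function of independent $D\times D$ Haar unitaries is $L$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics, then it falls below its mean by $r$ with probability at most $e^{-cDr^2/L^2}$, where $c>0$ is absolute. For $\lambda$ we may take $L=2\gamma^{-2}\sqrt t$. So the probability that $\lambda<t-1-2\gamma$ for some choice of $w^{(1)},\dots,w^{(t)}$ is at most
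\[
\gamma^{-2Mt}\,e^{-cMd\gamma^6/(4t)} .
\]
This is less than $1$ once $d$ exceeds a constant that depends only on $t$ and $\gamma$.

Fix unitaries outside this event. Given $\psi$, choose $w^{(k)}$ by Lemma \ref{le:lin} for the distribution $p_{k,\psi}$. Then
\[
\sum_kF(p_{k,\psi},u)+3\gamma t\ge\sum_k\langle\psi,U_k^*W_kU_k\psi\rangle\ge t-1-2\gamma .
\]
Dividing by $t\ge2$ gives \eqref{eq:fid}.
\end{IEEEproof}

\appendices
\section{Proof of Lemma \ref{le:kh}}\label{apx:kh}
Let $\kappa$ be the maximum of $\sum_x\tr(\sigma_xB_x)$ over Hermitian $B_x$ with $\sum_xB_x^2\preceq I$. Take a maximizer and put $B=\sum_xs_xB_x$. Using $(Z+Z^*)^2\preceq2(ZZ^*+Z^*Z)$, we get
\[
\E B^4=\Big(\sum_xB_x^2\Big)^2+\sum_{x<y}(B_xB_y+B_yB_x)^2\preceq I+2\sum_{x\ne y}B_xB_y^2B_x\preceq3I.
\]
Let $c=\sqrt3/2$ and write $B=B'+R$, where $B'$ is obtained by clipping the eigenvalues of $B$ to $[-c,c]$. Since $|y|-c\le y^2/(4c)$, we have $\E R^2\preceq\E B^4/(16c^2)\preceq I/4$. The coefficients $R_x=\E[s_xR]$ satisfy $\sum_xR_x^2\preceq\E R^2$ by Bessel's inequality. Hence
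\[
\kappa=\E\tr\Big(B'\sum_xs_x\sigma_x\Big)+\sum_x\tr(\sigma_xR_x)\le c\,\E\Big\|\sum_xs_x\sigma_x\Big\|_1+\frac\kappa2,
\]
which is the claim.

\section{Proof of Lemma \ref{le:haar}}\label{apx:haar}
We use the following special case of the theorem of Collins and Male \cite{CM}. Suppose that, as $D\to\infty$, each deterministic Hermitian matrix $W'_k$ has its spectrum in a fixed finite set, and that every point of this set has a positive limiting frequency. Then the norm of any polynomial in the matrices $U_k^*W'_kU_k$ converges almost surely to the norm of that polynomial in free elements $w_k$ with the limiting distributions, in a $C^*$-algebra with a faithful trace.\footnote{The theorem asks for joint strong convergence of the $W'_k$. Only their spectra matter here, so we may take them diagonal, with every $t$-tuple of values occurring with positive limiting frequency. The hypothesis is then immediate.} In particular, the least eigenvalue of $\sum_kU_k^*W'_kU_k$ converges to the bottom of the spectrum of $\sum_kw_k$.

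Suppose that the lemma fails along a sequence $D\to\infty$. Fix $0<\beta<1$ and modify each $W_k$ in two steps.
\begin{itemize}
\item Round its eigenvalues down to the grid $\gamma^2(1+\beta)^j$, $j\ge0$. Only finitely many grid points occur, and we pass to a subsequence along which their frequencies converge.
\item Lower to $\gamma^2$ all the eigenvalues at grid points of limiting frequency zero, and also a fraction $\beta+o(1)$ of the eigenvalues at every other grid point.
\end{itemize}
The resulting matrices satisfy $W'_k\preceq W_k$ and the hypothesis above. Their limits obey
\[
\tau(w_k^{-1})\le\theta:=1+\beta+\beta\gamma^{-2}.
\]
Lemma \ref{le:free}, applied to the elements $\theta w_k$, gives $\sum_kw_k\succeq(t-1)/\theta$. By monotonicity and bounded convergence, along the subsequence,
\[
\liminf\E\,\lambda_{\min}\Big(\sum_kU_k^*W_kU_k\Big)\ge\frac{t-1}\theta .
\]
For small $\beta$ the right side exceeds $t-1-\gamma$, a contradiction.

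\begin{thebibliography}{99}
\bibitem{DHLST} D.~P. DiVincenzo, M.~Horodecki, D.~W. Leung, J.~A. Smolin, and B.~M. Terhal, ``Locking classical correlations in quantum states,'' \emph{Phys. Rev. Lett.}, vol.~92, 067902, 2004.
\bibitem{HLSW} P.~Hayden, D.~Leung, P.~W. Shor, and A.~Winter, ``Randomizing quantum states: Constructions and applications,'' \emph{Comm. Math. Phys.}, vol.~250, pp.~371--391, 2004.
\bibitem{DFHL} F.~Dupuis, J.~Florjanczyk, P.~Hayden, and D.~Leung, ``Locking classical information,'' arXiv:1011.1612, 2010.
\bibitem{FHS} O.~Fawzi, P.~Hayden, and P.~Sen, ``From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking,'' \emph{J. ACM}, vol.~60, no.~6, 2013, arXiv:1010.3007.
\bibitem{Adamczak} R.~Adamczak, ``Metric and classical fidelity uncertainty relations for random unitary matrices,'' \emph{J. Phys. A}, vol.~50, 2017, arXiv:1608.06658.
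\bibitem{Nilli} A.~Nilli, ``On the second eigenvalue of a graph,'' \emph{Discrete Math.}, vol.~91, pp.~207--210, 1991.
\bibitem{HZG} M.~Haikin, R.~Zamir, and M.~Gavish, ``Frame moments and Welch bound with erasures,'' arXiv:1801.04548, 2018.
\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, ``Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem,'' \emph{Ann. of Math.}, vol.~182, pp.~327--350, 2015.
\bibitem{DF} S.~Designolle and M.~Farkas, ``$k$-fold unbiased measurements and maximal incompatibility,'' arXiv:2609.20728, 2026.
\bibitem{MP} V.~A. Marchenko and L.~A. Pastur, ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Math. USSR-Sb.}, vol.~1, pp.~457--483, 1967.
\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava, ``Twice-Ramanujan sparsifiers,'' \emph{SIAM J. Comput.}, vol.~41, pp.~1704--1721, 2012.
\bibitem{CM} B.~Collins and C.~Male, ``The strong asymptotic freeness of Haar and deterministic matrices,'' \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, vol.~47, pp.~147--163, 2014.
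\bibitem{BCN} S.~Belinschi, B.~Collins, and I.~Nechita, ``Eigenvectors and eigenvalues in a random subspace of a tensor product,'' \emph{Invent. Math.}, vol.~190, pp.~647--697, 2012.
\bibitem{LP} F.~Lust-Piquard and G.~Pisier, ``Non commutative Khintchine and Paley inequalities,'' \emph{Ark. Mat.}, vol.~29, pp.~241--260, 1991.
\bibitem{HM} U.~Haagerup and M.~Musat, ``On the best constants in noncommutative Khintchine-type inequalities,'' \emph{J. Funct. Anal.}, vol.~250, pp.~588--624, 2007.
\bibitem{YKL} H.~Yuen, R.~Kennedy, and M.~Lax, ``Optimum testing of multiple hypotheses in quantum detection theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, pp.~125--134, 1975.
\bibitem{Lehner} F.~Lehner, ``On the computation of spectra in free probability,'' \emph{J. Funct. Anal.}, vol.~183, pp.~451--471, 2001.
\bibitem{VDN} D.~V. Voiculescu, K.~J. Dykema, and A.~Nica, \emph{Free Random Variables}. Amer. Math. Soc., 1992.
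\bibitem{MM} E.~Meckes and M.~Meckes, ``Spectral measures of powers of random matrices,'' \emph{Electron. Commun. Probab.}, vol.~18, no.~78, 2013.
\end{thebibliography}

\end{document}
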